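# A short proof of the area formula for Lipschitz maps of Carnot manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Karmanova's area formula for Lipschitz maps between equiregular Carnot–Carathéodory spaces. We push the volume of the source forward and show, by Fubini's theorem, that its density at $\varphi(x)$ is $1/J(x)$. This single computation handles regular points, critical points and the normalization of the Hausdorff measure on the source. The geometry it needs follows from one linear ordinary differential equation.

## 1. The theorem

### Setting

Let $M$ be a smooth manifold with a frame of $C^1$ vector fields $X_1,\dots,X_N$. Each $X_i$ has a positive integer degree $w_i$, and
$$
[X_i,X_j]=\sum_k c_{ijk}X_k,\qquad c_{ijk}=0\ \text{ if } w_k>w_i+w_j. \tag{1}
$$
The functions $c_{ijk}$ are continuous. Put $\nu=\sum_i w_i$ and $H_l=\operatorname{span}\{X_i:w_i\le l\}$. One calls $M$ a *Carnot manifold* if also $H_{l+1}=H_l+[H_1,H_l]$ for all $l\ge1$.

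For $v\in\mathbb R^N$, let $v^{(l)}\in\mathbb R^{n_l}$ be the block of coordinates of degree $l$. Let $v^{(<l)}$ be $v$ with all blocks of degree at least $l$ set to zero. Writing $|\cdot|$ for the Euclidean norm, put
$$
\|v\|=\max_l|v^{(l)}|^{1/l},\qquad Q_R=\{\|v\|\le R\},\qquad
\theta_{x,r}(v)=\exp\Big(\sum_i r^{w_i}v_iX_i\Big)(x),\qquad \theta_x=\theta_{x,1}.
$$
By the inverse function theorem, $(x,v)\mapsto(x,\theta_x(v))$ is a $C^1$ diffeomorphism from a neighborhood of $\{v=0\}$ onto a neighborhood of the diagonal. There we define
$$
d(x,\theta_x(v))=\|v\|.
$$
This is the quasimetric $d_2$ of [K]. It is continuous, and it is symmetric because $y=\theta_x(v)$ implies $x=\theta_y(-v)$. The closed balls $B(x,r)=\theta_{x,r}(Q_1)$ are compact and form a neighborhood basis at $x$.

The target $\widetilde M$ is a second such space, with its own dimension and degrees. We use the same letters $d,\theta,B,Q_R$ in it, but $\nu$ always refers to the source.

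These definitions are local. As in [K, Assumption 2.4], all sets considered are relatively compact in the domains of the frames, and all radii are small. Nothing is lost, since both sides of the area formula are countably additive in the domain of the map.

The measure used in [K] is
$$
\mathcal H^\nu(E)=\lim_{\varepsilon\to0}\ \inf\Big\{\sum_i r_i^\nu:\ E\subset\bigcup_iB(x_i,r_i),\ x_i\in E,\ r_i\le\varepsilon\Big\}.
$$
(Open balls give the same value. We omit a constant factor $\omega_\nu$ that appears on both sides of the formula.) Dropping the requirement $x_i\in E$ gives the spherical measure $\mathcal S^\nu$, which is a Borel regular outer measure by Carathéodory's construction. Directly from the definitions,
$$
\mathcal S^\nu\le\mathcal H^\nu,\qquad \mathcal H^\nu\Big(\bigcup_iE_i\Big)\le\sum_i\mathcal H^\nu(E_i). \tag{2}
$$

A map $\varphi:D\to\widetilde M$, where $D\subset M$, is *differentiable* at $x\in D$ if there is a block-diagonal linear map $L$, so that $(Lv)^{(l)}=L_lv^{(l)}$, with
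$$
d\big(\varphi(\theta_x(v)),\,\theta_{\varphi(x)}(Lv)\big)=o(\|v\|)\qquad\text{as } v\to0,\ \theta_x(v)\in D. \tag{3}
$$
The Jacobian is then
$$
J(x)=\sqrt{\det L^*L}=\prod_lJ_l,\qquad J_l=\sqrt{\det L_l^*L_l}.
$$
The $hc$-differentiability of [K] is (3) with the extra requirement that $L=\widehat D\varphi(x)$ be a homomorphism of the tangent Carnot groups. We will not need that requirement.

### Statement

**Theorem.** *Let $D\subset M$ be measurable, and let $\varphi:D\to\widetilde M$ be Lipschitz with respect to $d$ and differentiable almost everywhere. Then $J$ is measurable, and $\mathcal H^\nu=\mathcal S^\nu$ on all subsets of $D$ and of $\varphi(D)$. If $\mathbb E$ is a Banach space and $f:D\to\mathbb E$ is such that $fJ$ is integrable, then*
$$
\int_Df(x)J(x)\,d\mathcal H^\nu(x)=\int_{\varphi(D)}\ \sum_{x\in\varphi^{-1}(y)}f(x)\,d\mathcal H^\nu(y). \tag{4}
$$
*The sum converges absolutely for $\mathcal H^\nu$-almost every $y$.*

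In the source, "measurable" and "almost everywhere" may refer to Lebesgue measure in charts or to $\mathcal H^\nu$. The proof shows that these agree.

The Theorem contains the main theorem of [K] (Theorems 1.7 and 3.12 there). That theorem concerns Carnot manifolds with $C^{1,\alpha}$ frames, $\alpha>0$. For these, Vodopyanov's Rademacher theorem ([V]; see also [KV]) states that *every Lipschitz map defined on a measurable set is $hc$-differentiable almost everywhere*. This result is needed already to state the theorem of [K], since it provides the Jacobian. We use it for nothing else.

### Earlier work

For Carnot groups, area formulas are due to Pauls [P] and Magnani [M1], with the Jacobian defined as a ratio of measures. Magnani's formula in metric spaces [M2] also defines the Jacobian as a density, and leaves its computation to each particular setting.

For Carnot manifolds, Karmanova and Vodopyanov proved (4) for $C^1$ contact maps (see [K, Theorem 1.6]), and Karmanova [K] proved it for Lipschitz maps. Basalaev and Vodopyanov [BV] quote her theorem to extend it to approximately differentiable maps. I know of no other proof in this generality.

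The proof in [K] uses the Local Approximation Theorem for nilpotent tangent cones and the area formula for $C^1$ contact maps. It treats the critical set by a separate dimension count and covering argument. It treats the regular set by a five-step comparison of nearly optimal coverings, after reductions of Lusin and Egorov type.

### What is new

The contribution is the proof, which uses none of those ingredients and no result of [K]. It consists of three short lemmas, proved here from basic measure theory and ODE theory. The central one is Lemma 3, which computes the density of the push-forward measure. A critical point is just a point where this density is infinite.

The proof also gives two additions.

- Once differentiability is known, $C^1$ frames satisfying (1) suffice. No bracket-generating condition or group structure is used.
- Formula (4) holds for the ordinary spherical measure. In particular the centered set function $\mathcal H^\nu$, which a priori need not be monotone, is a measure on the sets in question.

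The tools have well-known antecedents. The ODE method in Lemma 1 is classical and was used for Carnot–Carathéodory balls by Tao and Wright [TW]; see also [SS]. Part (a) of that lemma is known [KV]. Lemma 2 is a version of Federer's density theorems [F, 2.10.17–19], in the integral form of Magnani [M3]; for centered measures see [FSS]. The layer-by-layer slicing in Lemma 3 parallels the treatment of multiradial distances on homogeneous groups in [CM].

## 2. Changing the center of an exponential chart

**Lemma 1.** *The following hold for small $r$, uniformly for $x$ in a compact set.*

*(a) There is $\kappa\ge1$ such that $d(x,y)\le r$ and $d(y,z)\le r$ imply $d(x,z)\le\kappa r$.*

*(b) Fix $R\ge1$. There is $C$ such that, if $d(x,y)\le Rr$, the map $T=\theta_{x,r}^{-1}\circ\theta_{y,r}$ is $C$-Lipschitz on $Q_R$ in the Euclidean norm, and*
$$
\big|T(v)^{(l)}-v^{(l)}-T(v^{(<l)})^{(l)}\big|\le Cr\qquad\text{for all } v\in Q_R \text{ and all } l.
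$$
*Here the required smallness of $r$ depends on $R$.*

Thus, up to $O(r)$, a change of center translates each block by an amount that depends only on the lower blocks.

*Proof.* Let $\mathcal N$ be the nilpotent algebra of matrices whose $(k,i)$ entry is zero whenever $w_k\le w_i$. Put $Y_i=r^{w_i}X_i$, and let $A_x(v)$ be the matrix of the derivative of $\theta_{x,r}$ at $v$ in the frame $(Y_i)$. We claim that, for bounded $v$, this matrix has the form
$$
I+n+O(r),\qquad n\in\mathcal N,\quad n=O(1). \tag{5}
$$

Let $V=\sum_jv_jY_j$ and $\gamma(t)=\theta_{x,r}(tv)$, so that $\dot\gamma=V(\gamma)$. Write the derivative of $\gamma(t)$ with respect to $v$ in a direction $h$ as $W(t)=\sum_ia_i(t)Y_i(\gamma(t))$. In local coordinates, with primes denoting Jacobian matrices, the variational equation and the product rule give
$$
V'W+\sum_ih_iY_i=\dot W=\sum_i\dot a_iY_i+\sum_ia_iY_i'V.
$$
Since $V'Y_i-Y_i'V=[Y_i,V]$, this says
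$$
\dot a=h+\Gamma a,\qquad \Gamma_{ki}(t)=\sum_jv_j\,r^{w_i+w_j-w_k}c_{ijk}(\gamma(t)).
$$
Hence $A_x(v)=U(1)$, where $\dot U=I+\Gamma U$ and $U(0)=0$.

By (1), all entries of $\Gamma$ are bounded, and those with $w_k\le w_i$ are $O(r)$. Deleting the latter changes $U$ by $O(r)$, by Gronwall's inequality. After the deletion $\Gamma$ lies in $\mathcal N$, so $U(t)-tI$ stays in $\mathcal N$ and is bounded. This proves the claim.

For small $r$, products and inverses of matrices of the form (5) again have that form, because $(I+n)^{-1}=I-n+n^2-\cdots$ is a finite sum. So the derivative
$$
T'(v)=A_x(T(v))^{-1}A_y(v)
$$
has the form (5) as long as both $v$ and $T(v)$ remain bounded.

(a) Suppose $d(x,y)\le r$, so that $T(0)\in Q_1$. We have $|T'(v)|\le C_0$ as long as $v$ and $T(v)$ lie in $Q_2$. Choose $c\in(0,1)$ with $|v|<1/C_0$ on $Q_c$. The Euclidean distance from $Q_1$ to $\partial Q_2$ is at least $1$. So for $v\in Q_c$ the path $T(tv)$, $0\le t\le1$, cannot reach $\partial Q_2$. Thus $d(y,z)\le cr$ implies $d(x,z)\le2r$. Replacing $r$ by $r/c$ gives (a) with $\kappa=2/c$.

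(b) By (a), $T(Q_R)\subset Q_{\kappa R}$. Hence $T'$ has the form (5) throughout the convex set $Q_R$, which gives the Lipschitz bound. Now integrate $T'$ along the segment from $v^{(<l)}$ to $v$. For $n\in\mathcal N$, the $l$-th block of $n(v-v^{(<l)})$ is zero. This gives the stated estimate. ∎

From now on $\kappa$ is a constant that works in both $M$ and $\widetilde M$.

## 3. From densities to measures

Let $m$ be a finite Borel measure on $M$ or $\widetilde M$. Extend it to the regular outer measure $m(E)=\inf\{m(O):O\supset E\text{ open}\}$. We say that $m$ has *density* $\rho\in(0,\infty]$ at $y$ if
$$
\limsup_{r\to0}\ \sup_{z\in B(y,r)}\frac{m(B(z,r))}{r^\nu}\ \le\ \rho\ \le\ \liminf_{r\to0}\frac{m(B(y,r))}{r^\nu}.
$$
We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Lemma 2.**

*(a) If $\limsup_{r\to0}r^{-\nu}m(B(y,r))>t>0$ at every point $y$ of a set $E$, then $\mathcal H^\nu(E)\le m(E)/t$.*

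*(b) Suppose $m$ has a density $\rho(y)$ at every point of a Borel set $P$. Then $\rho$ is Borel on $P$, $\mathcal H^\nu=\mathcal S^\nu$ on all subsets of $P$, and*
$$
\mathcal S^\nu(E)=\int_E\frac{dm}{\rho}\qquad\text{for Borel } E\subset P.
$$

*Proof.* (a) Fix an open set $O\supset E$ and a small $\varepsilon>0$. Call $B(y,r)$ admissible if
$$
y\in E,\qquad r\le\varepsilon,\qquad B(y,r)\subset O,\qquad m(B(y,r))>tr^\nu.
$$
Choose admissible balls $B_i=B(y_i,r_i)$ successively, each disjoint from the earlier ones and with radius more than half the supremum of the radii available. Then $\sum_i r_i^\nu\le m(O)/t$.

Any $y\in E$ outside the compact set $B_1\cup\dots\cup B_n$ is the center of an admissible ball $B(y,r)$ that misses this set. So if the process stops, the $B_i$ cover $E$. Otherwise $r_i\to0$, so $B(y,r)$ meets a first $B_i$, and then $i>n$ and $r\le2r_i$. By Lemma 1(a), $y\in B(y_i,2\kappa r_i)$. Hence, for every $n$,
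$$
E\subset\bigcup_{i\le n}B(y_i,r_i)\ \cup\ \bigcup_{i>n}B(y_i,2\kappa r_i).
$$
All centers lie in $E$, and the contribution of the second union tends to zero as $n\to\infty$. Letting $\varepsilon\to0$ gives $\mathcal H^\nu(E)\le m(O)/t$. Take the infimum over $O$.

(b) The functions $y\mapsto m(B(y,r))$ are Borel by Fubini's theorem. So $\rho(y)=\lim_k k^\nu m(B(y,1/k))$ is Borel.

Suppose first that $0<s<\rho<t<\infty$ on a set $E\subset P$. Let $E_k$ consist of those $y\in E$ for which every ball of radius $r\le1/k$ containing $y$ has mass at most $tr^\nu$. Every cover of $E$ by balls of radii $r_i\le1/k$ satisfies $m(E_k)\le t\sum r_i^\nu$. Also $E_k\uparrow E$, so $m(E_k)\to m(E)$ by regularity. Together with (a), this gives
$$
m(E)/t\le\mathcal S^\nu(E)\le\mathcal H^\nu(E)\le m(E)/s. \tag{6}
$$
By varying $s$ and $t$, we see that (6) also holds when $s\le\rho\le t$ on $E$.

For general $E\subset P$, fix $\lambda>1$. Cut $E$ by the Borel sets $\{\lambda^n\le\rho<\lambda^{n+1}\}$, $n\in\mathbb Z$, and $\{\rho=\infty\}$. The last piece is $\mathcal H^\nu$-null by (a). Summing (6) over the other pieces and using (2) gives $\mathcal H^\nu(E)\le\lambda\,\mathcal S^\nu(E)$. For Borel $E$ it also gives
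$$
\lambda^{-1}\int_E\frac{dm}{\rho}\le\mathcal S^\nu(E)\le\lambda\int_E\frac{dm}{\rho}.
$$
Let $\lambda\to1$. ∎

## 4. The density of the push-forward

Normalize Lebesgue measure on each block $\mathbb R^{n_l}$ so that the unit ball has measure $1$. Let $\mathcal L$ be the product measure, so that $\mathcal L(Q_1)=1$. Let $\mu$ be the volume on $M$ that corresponds to $\mathcal L$ under the frame $(X_i)$. In a chart, $d\mu=d\mathcal L/|\det(X_1,\dots,X_N)|$.

The map $\theta_x$ is $C^1$, and its derivative at $0$ sends the standard basis to the frame. The Euclidean change of variables formula therefore gives, for fixed $x$ and $R$,
$$
\mu(\theta_{x,r}(G))=(1+o(1))\,r^\nu\mathcal L(G)\quad\text{as } r\to0,\ \text{ uniformly over Borel } G\subset Q_R. \tag{7}
$$

Suppose $\varphi$ is differentiable at $x$, and put $p=\varphi(x)$. Consider the rescaled maps $\varphi_r=\theta_{p,r}^{-1}\circ\varphi\circ\theta_{x,r}$. For every $R$,
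$$
\varphi_r(v)-Lv\to0\quad\text{as } r\to0,\ \text{ uniformly over } v\in Q_R\text{ with }\theta_{x,r}(v)\in D. \tag{8}
$$
Indeed, put $q=\theta_{p,r}(Lv)$. As $L$ is block diagonal, (3) says that $\varphi(\theta_{x,r}(v))=\theta_{q,r}(h)$ with $h\to0$ uniformly. For $T=\theta_{p,r}^{-1}\circ\theta_{q,r}$ we have $\varphi_r(v)-Lv=T(h)-T(0)$. This tends to zero by Lemma 1(b).

**Lemma 3.** *Let $K\subset D$ be compact, and define $m(E)=\mu(K\cap\varphi^{-1}(E))$. Let $x\in K$ be a point of differentiability such that*
$$
\mu(B(x,r)\setminus K)=o(r^\nu). \tag{9}
$$
*If $J(x)>0$, assume also that for some $k$ and all small $r$,*
$$
K\cap\varphi^{-1}(B(\varphi(x),r))\subset B(x,kr). \tag{10}
$$
*Then $m$ has density $1/J(x)$ at $p=\varphi(x)$.*

*Proof. Lower bound.* The open set $\{\|Lv\|<1\}$ is the product of the sets $\{|L_lv^{(l)}|<1\}$. Its $\mathcal L$-measure is therefore $\prod_l 1/J_l=1/J(x)$, which is infinite when $J(x)=0$.

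Let $G$ be a compact subset of this open set. By (8), $\varphi$ maps $K\cap\theta_{x,r}(G)$ into $B(p,r)$ for small $r$. By (7) and (9),
$$
\liminf_{r\to0}r^{-\nu}m(B(p,r))\ge\mathcal L(G).
$$
Take the supremum over $G$.

*Upper bound.* We may assume $J(x)>0$. Fix $\varepsilon>0$. For $z\in B(p,r)$, put $T=\theta_{z,r}^{-1}\circ\theta_{p,r}$. We have $B(z,r)\subset B(p,\kappa r)$. So by (10), every point of $K\cap\varphi^{-1}(B(z,r))$ has the form $\theta_{x,r}(v)$ with $v\in Q_{k\kappa}$ and $\|T(\varphi_r(v))\|\le1$. By (8) and Lemma 1(b), once $r$ is small, independently of $z$, every such $v$ belongs to the compact set
$$
G=\Big\{v\in Q_{k\kappa}:\ \big|L_lv^{(l)}+T(Lv^{(<l)})^{(l)}\big|\le1+\varepsilon\ \text{ for all } l\Big\}.
$$
When the blocks below $l$ are fixed, the $l$-th condition confines $L_lv^{(l)}$ to a Euclidean ball of radius $1+\varepsilon$. If this ball meets the range of $L_l$, it does so in a ball of no larger radius. So $v^{(l)}$ is confined to a set of measure at most $(1+\varepsilon)^{n_l}/J_l$. Fubini's theorem, integrating the highest block first, gives
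$$
\mathcal L(G)\le(1+\varepsilon)^N/J(x).
$$
By (7), $r^{-\nu}m(B(z,r))\le(1+o(1))(1+\varepsilon)^N/J(x)$, uniformly in $z$. Let $r\to0$ and then $\varepsilon\to0$. ∎

## 5. Proof of the Theorem

**Step 1: the source.** Let $\Omega$ be a relatively compact open neighborhood of $\overline D$. Lemma 3, applied to the identity map of $\overline\Omega$, shows that $\mu|_{\overline\Omega}$ has density $1$ at every point of $\Omega$. By Lemma 2(b) and Borel regularity,
$$
\mathcal H^\nu=\mathcal S^\nu=\mu\quad\text{as outer measures on }\Omega.
$$
Next let $K\subset\Omega$ be compact. Apply Lemma 2(a) to the measure $\mu|_{\Omega\setminus K}$, which gives $K$ mass zero. For each $t>0$, the points of $K$ at which $\limsup_{r\to0} r^{-\nu}\mu(B(x,r)\setminus K)>t$ form a null set. Hence (9) holds at almost every $x\in K$.

**Step 2: decomposition.** For large integers $k$, put
$$
D_k=\{x\in D:\ d(x,y)\le k\,d(\varphi(x),\varphi(y))\ \text{ for all } y\in D\text{ with } d(x,y)<1/k\}.
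$$
These sets are closed in $D$, by continuity.

If $J(x)>0$, then $\|Lv\|$ is bounded away from zero on $\{\|v\|=1\}$. Applying (8) with $r=d(x,y)$ gives $d(\varphi(x),\varphi(y))\ge c\,d(x,y)$ for some $c>0$ and all $y\in D$ near $x$. So $x$ belongs to some $D_k$.

Split $\bigcup_kD_k$ into countably many disjoint measurable pieces, each contained in some $D_k$ and of diameter less than $1/k$. Add $D\setminus\bigcup_kD_k$ as one more piece. By inner regularity, $D$ is the disjoint union of a null set and countably many compact sets $K_i$, each lying in one piece. By Step 1, we can choose a $\sigma$-compact set $F_i\subset K_i$ of full measure at whose points $\varphi$ is differentiable and (9) holds for $K_i$. For each $i$, one of the following holds:

- $J=0$ on $F_i$;
- $d(x,y)\le k\,d(\varphi(x),\varphi(y))$ for some $k$ and all $x,y\in K_i$. In this case (10) holds, and $\varphi|_{K_i}$ is a homeomorphism onto its image.

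**Step 3: the formula on one piece.** In both cases Lemma 3 applies. The push-forward of $\mu|_{K_i}$ has density $\rho_i(\varphi(x))=1/J(x)$ for every $x\in F_i$. Apply Lemma 2(b) to the $\sigma$-compact set $\varphi(F_i)$. It shows that $J=1/(\rho_i\circ\varphi)$ is Borel on $F_i$, that $\mathcal H^\nu=\mathcal S^\nu$ on subsets of $\varphi(F_i)$, and that
$$
\mathcal S^\nu(E)=\int_{F_i\cap\varphi^{-1}(E)}J\,d\mu\qquad\text{for Borel } E\subset\varphi(F_i). \tag{11}
$$
In particular, $\varphi(F_i\cap\{J=0\})=\{y\in\varphi(F_i):\rho_i(y)=\infty\}$ is null.

The definition of $\mathcal H^\nu$ gives $\mathcal H^\nu(\varphi(Z))\le\operatorname{Lip}(\varphi)^\nu\,\mathcal H^\nu(Z)$ for $Z\subset D$. So every subset of $\varphi(D\setminus\bigcup_iF_i)$ is $\mathcal H^\nu$-null. Cutting an arbitrary subset of $\varphi(D)$ by the Borel sets $\varphi(F_i)\setminus\bigcup_{j<i}\varphi(F_j)$ and using (2), we obtain $\mathcal H^\nu=\mathcal S^\nu$ on all subsets of $\varphi(D)$.

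**Step 4: summation.** Put $F_i^+=F_i\cap\{J>0\}$. By Step 2 and (11), $\varphi$ maps $F_i^+$ homeomorphically onto a Borel set and carries $J\mu$ to $\mathcal S^\nu$ there. Define $g_i=f\circ(\varphi|_{F_i^+})^{-1}$ on that set, and $g_i=0$ elsewhere. Since $f=(fJ)/J$ is strongly measurable on $F_i^+$, the function $g_i$ is strongly measurable, and
$$
\int g_i\,d\mathcal S^\nu=\int_{F_i}fJ\,d\mu,\qquad
\int|g_i|_{\mathbb E}\,d\mathcal S^\nu=\int_{F_i}|f|_{\mathbb E}\,J\,d\mu.
$$
The last integrals have a finite sum, because $fJ$ is integrable. Hence $\sum_ig_i$ converges absolutely almost everywhere and in $L^1$, and its integral is $\int_DfJ\,d\mu$.

By Step 3, the set $\varphi(D\setminus\bigcup_iF_i^+)$ is null. For every $y$ outside it, the preimages of $y$ all lie in the sets $F_i^+$, with at most one in each. Thus, for almost every $y$,
$$
\sum_ig_i(y)=\sum_{x\in\varphi^{-1}(y)}f(x).
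$$
Since $\mu=\mathcal H^\nu$ on $D$ and $\mathcal S^\nu=\mathcal H^\nu$ on $\varphi(D)$, this proves (4). ∎
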